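\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\T}{{\mathbb{S}^1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\pd}{\partial}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Stochastic Camassa--Holm equation: a short proof]
{A short proof of global existence of dissipative solutions
to the Camassa--Holm equation with transport noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
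Galimberti, Holden, Karlsen and Pang proved that the periodic Camassa--Holm
equation with position-dependent transport noise has a global dissipative weak
martingale solution for finite-energy data. We give a short, self-contained
proof of their theorem. Following the flow of the noise and truncating the
Riccati term in the slope equation, we obtain approximate solutions from an
ordinary differential equation in $C^1$. The arctangent of the slope obeys a
one-sided Lipschitz equation along characteristics, and therefore stays close
to a function of bounded variation. This gives tightness in the norm topology
of $L^2_tH^1_x$, so no weak limit has to be identified. The solutions also
satisfy a one-sided gradient bound.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

\subsection{Background and main result}
Let $\T=\R/(2\pi\mathbb{Z})$, $T>0$ and $\sigma\in W^{2,\infty}(\T)$, and let
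$W$ be a real Wiener process. This paper concerns the Cauchy problem for
\begin{equation}\label{eq:sch}
\begin{aligned}
&\d u+\bigl[u\,\pd_xu+\pd_xP[u]\bigr]\,\d t+\sigma\,\pd_xu\circ\d W=0,\\
&P[u]=K*\bigl(u^2+\tfrac12\abs{\pd_xu}^2\bigr),
\end{aligned}
\end{equation}
on $(0,T)\times\T$. The kernel $K$, which inverts $1-\pd_{xx}^2$, is the
periodic function that agrees on $[0,2\pi]$ with
$K_0(x)=\cosh(x-\pi)/(2\sinh\pi)$.

For $\sigma=0$ this is the Camassa--Holm (CH) equation \cite{CH}, whose smooth
solutions can break in finite time. Xin and Zhang \cite{XZ} constructed global
dissipative $H^1$ solutions by vanishing viscosity. Bressan and Constantin
\cite{BC} and Holden and Raynaud \cite{HR} constructed them along
characteristics. Transport noise was introduced into the CH equation by Crisan
and Holm \cite{CrH}, and local well-posedness for their model is proved in
\cite{ABD}. Global existence for \eqref{eq:sch} is due to Galimberti, Holden,
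Karlsen and Pang \cite{GHKP}. Their method has since been adapted to linear
multiplicative noise \cite{LYZ}.

We reprove \cite[Theorem 1.1]{GHKP}. It is stated there for $p_0>4$; the proof
below needs only $p_0\ge2$. The solution concept is that of \cite{GHKP} and is
recalled in Definition \ref{def:sol}.

\begin{thm}[existence of dissipative solutions]\label{thm:main}
Let $\sigma\in W^{2,\infty}(\T)$ and $p_0\ge2$. Let $\Lambda$ be a probability
measure on $H^1(\T)$ with $\int\norm{v}_{H^1}^{p_0}\Lambda(\d v)<\infty$.
Then \eqref{eq:sch} has a dissipative weak martingale solution
$(\mathcal S,u,W)$ with initial law $\Lambda$, and
$\Ex\sup_{t\le T}\norm{u(t)}_{H^1}^{p_0}<\infty$. Almost surely, for $s=0$ and
for a.e.~$s\in(0,T)$, and for every $t\in(s,T]$,
\begin{equation}\label{eq:energy}
\norm{u(t)}_{H^1}^2-\norm{u(s)}_{H^1}^2\le I(t)-I(s),
\end{equation}
where $\norm{u}_{H^1}^2=\int_\T u^2+\abs{\pd_xu}^2\,\d x$ and
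\begin{equation}\label{eq:I}
\begin{aligned}
I(t)={}&\int_0^t\!\int_\T\tfrac14(\sigma^2)''u^2
+\bigl(\abs{\sigma'}^2-\tfrac14(\sigma^2)''\bigr)\abs{\pd_xu}^2\,\d x\,\d t'\\
&+\int_0^t\!\int_\T\sigma'\bigl(u^2-\abs{\pd_xu}^2\bigr)\,\d x\,\d W.
\end{aligned}
\end{equation}
\end{thm}

In Section \ref{sec:extra}, which the proof of the theorem does not use, we
show that our solution also satisfies $\pd_xu(t)\le C/t$ with a finite random
constant $C$, and that \eqref{eq:energy} holds for every $s$. No one-sided
gradient bound was available in \cite{GHKP}. We make no claim about
uniqueness, or about agreement with the vanishing viscosity limit.

\subsection{Outline of main ideas}
The difficulty is to pass to the limit in $\abs{\pd_xu}^2$. The proof in
\cite{GHKP} starts from the viscous solutions of \cite{HKP}, whose gradients
are at first known to converge only weakly. It represents countably many
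nonlinear functions of the gradient on quasi-Polish spaces, derives
renormalised SPDEs using second-order commutator estimates, and finally shows
that a defect measure vanishes. We instead prove strong compactness
\emph{before} taking any limit, by an estimate on one solution and one path of
the noise.

First, we write the equation in the frame moving with the flow of $\sigma$,
where it has no stochastic integral. Along a characteristic, the slope $h$ in
this frame solves
\[
\dot h=-\tfrac12\alpha h^2-\beta h+f,\qquad\alpha>0.
\]
We replace $h^2$ by $\max(h,-n)^2$. This prevents wave breaking and can only
decrease the energy. The Picard--Lindel\"of theorem and It\^o's formula then
give global approximate solutions.

Second, the equation for $\arctan h$ is one-sided Lipschitz, uniformly in $n$.
Since characteristics keep their order, it propagates bounds on the total
variation. Only the initial slope and $\beta$, which contains $\sigma''$, may
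fail to have bounded variation, and smoothing them changes $\arctan h$ little
in $L^1$. Helly's theorem now gives strong compactness of the slopes
(Propositions \ref{prop:bv} and \ref{prop:compact}). To our knowledge this
step is new. After it, Skorokhod's theorem on a Polish space finishes the
proof.

The other ingredients are borrowed. The change of frame is the Doss--Sussmann
transformation \cite{Doss,Sus}, applied to a stochastic CH equation in
\cite{ABD}. Misio{\l}ek \cite{Mis} treated the CH equation as an ODE in $C^1$.
Truncation of the Riccati term was used by Zhang and Zheng \cite{ZZ} for the
variational wave equation, and later in \cite{Gue,GV}. The arctangent variable
comes from \cite{BC}. The higher integrability estimate and the entropy in
Section \ref{sec:extra} are variants of those in \cite{XZ,GHKP}, and Lemma
\ref{lem:int} is a version of \cite[Lemma 2.1]{DGT}. All of these are proved
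below in the form needed. Only textbook results are used without proof.

\section{Preliminaries and approximate solutions}

\begin{defin}[dissipative weak martingale solution \cite{GHKP}]\label{def:sol}
A triple $(\mathcal S,u,W)$ is a dissipative weak martingale solution of
\eqref{eq:sch} with initial law $\Lambda$ if:
\begin{itemize}
\item[(a)] $\mathcal S=(\Omega,\mathcal F,\{\mathcal F_t\},\prob)$ is a
stochastic basis;
\item[(b)] $W$ is a Wiener process on $\mathcal S$;
\item[(c)] $u$ is a progressively measurable $L^2(\T)$-valued process in
$L^2(\Omega;L^\infty(0,T;H^1))$, and a.s.\ its paths are continuous in $L^2$
and weakly continuous in $H^1$;
\item[(d)] $u(0)$ has law $\Lambda$;
\item[(e)] a.s., for all $t\in[0,T]$ and $\varphi\in C^2(\T)$, with $P=P[u]$,
\begin{equation}\label{eq:weak}
\begin{aligned}
\int_\T u\varphi\,\d x\,\Big|_0^t
={}&\int_0^t\!\int_\T\bigl(\tfrac12u^2+P\bigr)\varphi'
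+\tfrac12u\bigl(\sigma(\sigma\varphi)'\bigr)'\,\d x\,\d s\\
&+\int_0^t\!\int_\T u\,(\sigma\varphi)'\,\d x\,\d W;
\end{aligned}
\end{equation}
\item[(f)] $\lim_{t\downarrow s}\norm{u(t)-u(s)}_{H^1}=0$ for
a.e.~$(\omega,s)\in\Omega\times[0,T]$.
\end{itemize}
\end{defin}

\subsection{The truncated system}
The construction is deterministic. Its \emph{data} are an integer $n\ge1$,
functions $\sigma,u_0\in C^\infty(\T)$, and a path $w\in C([0,T])$ with
$w(0)=0$, extended by $w(T)$ for $t>T$.

Let $\Phi$ be the flow of $\sigma$, so that $\pd_r\Phi=\sigma(\Phi)$ and
$\Phi(0,z)=z$. Put
\[
J(r,z)=\pd_z\Phi(r,z)=\exp\int_0^r\sigma'(\Phi(r',z))\,\d r',
\qquad\alpha(t,z)=\frac1{J(w(t),z)}.
\]
Then
\begin{equation}\label{eq:alphaz}
\pd_z\alpha(t,z)=-\alpha(t,z)\int_0^{w(t)}\sigma''(\Phi(r,z))J(r,z)\,\d r.
\end{equation}

The unknowns are functions $Z(t,\xi)$ and $U(t,\xi)$ with
$Z-\mathrm{id},\,U\in C^1(\T)$ and $Z_\xi=\pd_\xi Z>0$ at each time. They
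determine
\[
Y=\Phi(w(t),Z),\quad u=U\circ Y^{-1},\quad v=U\circ Z^{-1},\quad
q=\pd_xu,\quad h=\pd_zv.
\]
Thus $u$ is the velocity in the physical variable $x$, and $v$ is the same
velocity in the moving variable $z$. We identify the three variables through
$z=Z(t,\xi)$ and $x=Y(t,\xi)$. A dot denotes $\pd_t$ at fixed $\xi$. With this
convention,
\[
\d z=Z_\xi\,\d\xi,\qquad\d x=Y_\xi\,\d\xi=\alpha^{-1}\d z,\qquad
U_\xi=hZ_\xi=qY_\xi,\qquad q=\alpha h.
\]
Define
\[
\theta(h)=\tfrac12\max(h,-n)^2,\qquad
\gamma=\tfrac12q^2-\alpha^2\theta(h),\qquad
P=K*\bigl(u^2+\tfrac12q^2+\gamma\bigr),
\]
and note that
\begin{equation}\label{eq:gamma}
0\le\gamma\le\tfrac12q^2\,\mathbf 1_{\{q<-n\alpha\}},\qquad q\gamma\le0.
\end{equation}
The truncated system is
\begin{equation}\label{eq:ode}
\dot Z=\alpha U,\qquad\dot U=-\pd_xP,\qquad Z(0)=\mathrm{id},\qquad U(0)=u_0.
\end{equation}

\begin{lem}[local existence]\label{lem:local}
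The system \eqref{eq:ode} has a unique maximal solution, on an interval
$[0,\zeta)$, and it is $C^1$ in time with values in $C^1$. If $\zeta<\infty$,
then
\[
N(t)=\max\bigl\{\abs{w(t)},\norm{Z-\mathrm{id}}_{C^1},\norm{U}_{C^1},
\norm{1/Z_\xi}_{L^\infty}\bigr\}
\]
is unbounded on $[0,\zeta)$. The condition $\zeta>t$ involves only
$(u_0,w|_{[0,t]})$ and is open in $C^1(\T)\times C([0,t])$. Where it holds,
$(Z,U,u)|_{[0,t]}$ is a continuous function of $(u_0,w|_{[0,t]})$ with values
in $C([0,t];C^1)$.
\end{lem}

\begin{proof}
Set $m=(U^2+\frac12q^2+\gamma)Y_\xi$. For $i=0,1$,
\begin{equation}\label{eq:P}
\begin{gathered}
(\pd_x^iP)(Y(\xi))=\int_{\xi-2\pi}^{\xi}K_0^{(i)}\bigl(Y(\xi)-Y(\eta)\bigr)
m(\eta)\,\d\eta,\\
\pd_\xi\bigl[(\pd_xP)(Y)\bigr]=P(Y)Y_\xi-m.
\end{gathered}
\end{equation}
On each set $\{N\le R\}$, the maps sending $(w(t),Z,U)$ to
$\alpha U\in C^1$, $Y-\mathrm{id}\in C^1$ and $m\in C^0$ are bounded and
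Lipschitz. By \eqref{eq:P} and the smoothness of $K_0$, so is the map to
$(\pd_xP)(Y)\in C^1$. Apply the Picard--Lindel\"of theorem in $C^1(\T)^2$. The
statement about $u$ follows because composition and inversion are continuous
in $C^1$.
\end{proof}

\subsection{The slope equation}
Differentiating \eqref{eq:ode} in $\xi$ and using \eqref{eq:P} gives
\begin{equation}\label{eq:xi}
\dot Z_\xi=(\alpha h+\beta)Z_\xi,\qquad
\dot U_\xi=\bigl(u^2-P+\tfrac12q^2+\gamma\bigr)Y_\xi,
\end{equation}
where $\beta=v\,\pd_z\alpha$. With $f=(v^2-P)/\alpha$, the second equation
reads $\dot U_\xi=(f+\alpha h^2-\alpha\theta(h))Z_\xi$. Hence $h=U_\xi/Z_\xi$
solves
\begin{equation}\label{eq:slope}
\dot h=-\alpha\theta(h)-\beta h+f.
\end{equation}
For $S\in C^1(\R)$, the ordinary chain rule now gives
\begin{equation}\label{eq:S}
\pd_t\bigl(S(h)Z_\xi\bigr)
=\bigl[\alpha(hS-\theta S')+\beta(S-hS')+fS'\bigr]Z_\xi.
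\end{equation}

\section{A priori estimates}

\subsection{Pathwise estimates}
We call a solution of \eqref{eq:ode} \emph{$M$-bounded} if
\[
\norm{\sigma}_{W^{2,\infty}}\le M,\qquad\sup\abs{w}\le M,\qquad
\sup_{t<\zeta,\ t\le T}\norm{u(t)}_{H^1}\le M.
\]
For such solutions, $C$ denotes constants that depend only on $M$ and $T$, and
in particular not on $n$. Since $K$ is Lipschitz and $H^1(\T)$ is an algebra,
\eqref{eq:alphaz} and \eqref{eq:gamma} give
\begin{equation}\label{eq:coef}
C^{-1}\le\alpha\le C,\qquad
\abs{\pd_z\alpha}+\abs{\beta}+\abs{\pd_xP}\le C,\qquad
\norm{v}_{H^1}+\norm{f}_{H^1}\le C.
\end{equation}

\begin{lem}[no wave breaking, higher integrability]\label{lem:path}
An $M$-bounded solution has $\zeta>T$. Moreover,
\begin{gather}
Z_\xi(t,\xi)\le C\bigl[(1+h^2)Z_\xi\bigr](s,\xi),\qquad0\le s\le t\le T,
\label{eq:jac}\\
\int_0^T\!\int_\T\abs{h}^{5/2}\,\d z\,\d t\le C.\label{eq:high}
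\end{gather}
\end{lem}

\begin{proof}
We have $\theta\ge0$ everywhere and $\theta\le n^2/2$ on $(-\infty,0]$. So
\eqref{eq:slope} gives
\begin{equation}\label{eq:noblow}
\pd_t\abs{h}\le C(n^2+\abs{h}).
\end{equation}
Thus $h$ is bounded up to time $\zeta\wedge T$. By \eqref{eq:xi}, so are
$\log Z_\xi$ and $U_\xi=hZ_\xi$. By \eqref{eq:ode} and \eqref{eq:coef}, so are
$Z-\mathrm{id}$ and $U$. Hence $\zeta>T$.

Take $S=1+h^2$ in \eqref{eq:S}. Then $hS-\theta S'=h+h(h^2-2\theta)\le h$, so
$\pd_t(SZ_\xi)\le CSZ_\xi$. This proves \eqref{eq:jac}.

Next take $S=h\abs{h}^{1/2}$. Since $\theta\le h^2/2$, we have
$hS-\theta S'\ge\frac14\abs{h}^{5/2}$, while
$\abs{S}+\abs{S-hS'}+\abs{S'}\le C(1+h^2)$. Integrating \eqref{eq:S} in
$(t,\xi)$ and using $\norm{h(t)}_{L^2}\le C$ gives \eqref{eq:high}.
\end{proof}

\subsection{Energy estimate}
Now let $\sigma$ and $\Lambda$ be as in Theorem \ref{thm:main}. Take any
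stochastic basis carrying a Wiener process $W$ and an $\mathcal F_0$-measurable
$u_0$ with law $\Lambda$. Let $\rho_n$ be standard mollifiers and
$\sigma_n=\rho_n*\sigma$. Then
$\norm{\sigma_n}_{W^{2,\infty}}\le\norm{\sigma}_{W^{2,\infty}}$,
$\sigma_n\to\sigma$ in $W^{2,5}$ and in $C^1$, and $\sigma_n''\to\sigma''$ a.e.

Let $u_n$ be the velocity obtained from \eqref{eq:ode} with data
$(n,\sigma_n,\rho_n*u_0,W)$. It is adapted, by Lemma \ref{lem:local}. Let $P_n$
be its pressure, and let $I_n$ be given by \eqref{eq:I} with $(\sigma_n,u_n)$
in place of $(\sigma,u)$.

\begin{lem}[global approximate solutions]\label{lem:energy}
Almost surely, $u_n$ exists on $[0,T]$. For $\varphi\in C^\infty(\T)$,
\eqref{eq:weak} holds with $(\sigma_n,u_n,P_n)$ in place of $(\sigma,u,P)$.
The process $\norm{u_n(t)}_{H^1}^2-I_n(t)$ is nonincreasing, and
$M_n=\sup_{t\le T}\norm{u_n(t)}_{H^1}$ satisfies
\begin{equation}\label{eq:moment}
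\sup_n\Ex M_n^{p_0}<\infty.
\end{equation}
\end{lem}

\begin{proof}
We drop the index $n$. The stopping times
$\zeta_R=T\wedge\inf\{t<\zeta:N(t)\ge R\}$ increase to $\zeta\wedge T$. We work
up to time $\zeta_R$, where all the integrands below are bounded.

\medskip
\noindent\textit{1. It\^o's formula on a characteristic.}
For $\kappa=\pm1$ and $\psi\in C^\infty(\T)$, put
$L_\kappa\psi=\sigma\psi'+\kappa\sigma'\psi$. Then
\[
\pd_r\bigl[\psi(\Phi)J^\kappa\bigr]=(L_\kappa\psi)(\Phi)J^\kappa.
\]
For fixed $\xi$, the processes $Y=\Phi(W,Z)$ and $Y_\xi=J(W,Z)Z_\xi$ are smooth
functions of $W$ and of processes that are $C^1$ in time. With $W$ held fixed,
their time derivatives are $U$ and $U_\xi=qY_\xi$. So for any adapted $C^1$
process $A$, It\^o's formula gives
\begin{equation}\label{eq:ito}
\begin{aligned}
\d\bigl(A\psi Y_\xi^\kappa\bigr)
={}&\Bigl[\dot A\psi+A\bigl(u\psi'+\kappa q\psi
+\tfrac12L_\kappa^2\psi\bigr)\Bigr]Y_\xi^\kappa\,\d t\\
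&+A\,(L_\kappa\psi)\,Y_\xi^\kappa\,\d W.
\end{aligned}
\end{equation}
We integrate this in $\xi$, using the stochastic Fubini theorem. The choice
$(A,\psi,\kappa)=(U,\varphi,1)$ gives \eqref{eq:weak}, because
$L_1\varphi=(\sigma\varphi)'$ and
$\int uq\varphi\,\d x=-\frac12\int u^2\varphi'\,\d x$.

\medskip
\noindent\textit{2. Energy balance.}
Let $E=\norm{u}_{H^1}^2=\int_\T U^2Y_\xi+U_\xi^2Y_\xi^{-1}\,\d\xi$. Add the
cases $(U^2,1,1)$ and $(U_\xi^2,1,-1)$ of \eqref{eq:ito}. Since
\[
L_{\pm1}1=\pm\sigma',\qquad\tfrac12L_1^21=\tfrac14(\sigma^2)'',\qquad
\tfrac12L_{-1}^21=\abs{\sigma'}^2-\tfrac14(\sigma^2)'',
\]
the terms containing $L_{\pm1}$ integrate to $\d I$. By \eqref{eq:ode} and
\eqref{eq:xi}, the remaining terms are $Y_\xi\,\d t$ times
\[
-2u\,\pd_xP+u^2q+2q\bigl(u^2-P+\tfrac12q^2+\gamma\bigr)-q^3
=\pd_x(u^3-2uP)+2q\gamma.
\]
Hence $\d(E-I)=2\int_\T q\gamma\,\d x\,\d t\le0$, by \eqref{eq:gamma}.

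\medskip
\noindent\textit{3. Moments.}
Both integrands in $I$ are bounded by $cE$, where $c$ denotes constants
independent of $n$ and $R$. The function
$y(t)=\Ex\sup_{s\le t\wedge\zeta_R}E(s)^{p_0/2}$ is finite. The
Burkholder--Davis--Gundy and Young inequalities give
\[
y(t)\le c\,y(0)+c\int_0^ty\,\d s
+c\,\Ex\Bigl(\int_0^{t\wedge\zeta_R}E^2\,\d s\Bigr)^{p_0/4}
\le c\,y(0)+c\int_0^ty\,\d s+\tfrac12y(t).
\]
By Gronwall's lemma, $y(T)\le c\,\Ex\norm{u_0}_{H^1}^{p_0}$. Let $R\to\infty$.
Almost every path is then $M$-bounded for some $M$, so $\zeta>T$ by Lemma
\ref{lem:path}, and \eqref{eq:moment} follows.
\end{proof}

\section{Strong compactness and tightness}

\subsection{The slope is close to a function of bounded variation}
The main estimate concerns a single solution of the deterministic system.

\begin{prop}[BV approximation]\label{prop:bv}
Consider an $M$-bounded solution of \eqref{eq:ode}. Let
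$g,\varsigma\in C^\infty(\T)$ with $\norm{\varsigma}_{L^\infty}\le M$. For every
$t\in[0,T]$ there is a function $\hat\chi(t):\T\to[-\pi/2,\pi/2]$ such that
\begin{equation}\label{eq:tv}
\TV\hat\chi(t)\le C\bigl(1+\norm{g'}_{L^\infty}
+\norm{\varsigma'}_{L^\infty}\bigr)
\end{equation}
and
\begin{equation}\label{eq:close}
\int_\T\abs{\arctan h(t)-\hat\chi(t)}\d z
\le C\bigl(D(u_0',g)+\norm{\sigma''-\varsigma}_{L^5}\bigr),
\end{equation}
where $D(a,b)=\int_\T\abs{\arctan a-\arctan b}(1+a^2)\,\d z$.
\end{prop}

\begin{proof}
\textit{1. The angle equation.}
In terms of $\chi=\arctan h$, equation \eqref{eq:slope} becomes
\begin{equation}\label{eq:angle}
\dot\chi=\alpha\Theta(\chi)-\beta\sin\chi\cos\chi+f\cos^2\chi,\qquad
\Theta(\chi)=-\theta(\tan\chi)\cos^2\chi.
\end{equation}
Where $\tan\chi\ge-n$, we have $\Theta=-\frac12\sin^2\chi$. Where
$\tan\chi\le-n$, we have $\Theta=-\frac12n^2\cos^2\chi$, which is decreasing in
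$\chi$. So $\abs{\Theta}\le\frac12$ and $\Theta'\le\frac12$, for every $n$.

Suppose $\chi_1,\chi_2$ solve \eqref{eq:angle} with coefficients
$\alpha_i(t)\ge0$, $\beta_i(t)$, $f_i(t)$ bounded by $C$. Subtract the
equations, multiply by $\operatorname{sgn}(\chi_1-\chi_2)$, and apply
Gronwall's lemma. This gives
\begin{equation}\label{eq:two}
\begin{aligned}
\abs{\chi_1-\chi_2}(t)\le{}&C\abs{\chi_1-\chi_2}(0)\\
&+C\int_0^t\abs{\alpha_1-\alpha_2}+\abs{\beta_1-\beta_2}+\abs{f_1-f_2}\,\d s.
\end{aligned}
\end{equation}

\medskip
\noindent\textit{2. The comparison function.}
Replace $\sigma''$ by $\varsigma$ in the formula for $\beta=v\,\pd_z\alpha$
given by \eqref{eq:alphaz}, and change nothing else:
\[
\hat\beta(t,z)=-v(t,z)\,\alpha(t,z)
\int_0^{w(t)}\varsigma(\Phi(r,z))J(r,z)\,\d r.
\]
For $\abs{r}\le M$ we have $C^{-1}\le J\le C$ and $\abs{\pd_zJ}\le C$. Together
with \eqref{eq:coef} and Minkowski's inequality, this gives, at each time,
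\begin{equation}\label{eq:betahat}
|\hat\beta|\le C,\qquad
\TV\hat\beta\le C\bigl(1+\norm{\varsigma'}_{L^\infty}\bigr),\qquad
\|\beta-\hat\beta\|_{L^5}\le C\norm{\sigma''-\varsigma}_{L^5}.
\end{equation}
Along each of the given characteristics $Z(\cdot,\xi)$, solve
\[
\pd_t\hat h=-\alpha\theta(\hat h)-\hat\beta\hat h+f,\qquad
\hat h(0,\xi)=g(\xi).
\]
The bound \eqref{eq:noblow} applies to $\hat h$, so $\hat h$ exists on $[0,T]$.
Put $\hat\chi=\arctan\hat h$.

\medskip
\noindent\textit{3. Total variation.}
Take $\xi_0<\dots<\xi_k=\xi_0+2\pi$. Apply \eqref{eq:two} to each pair
$\hat\chi(\cdot,\xi_i)$, $\hat\chi(\cdot,\xi_{i+1})$, and sum over $i$. At each
time $s$, the points $Z(s,\xi_i)$ partition one period. Therefore
\[
\TV\hat\chi(t)\le C\,\TV g
+C\int_0^t\TV\alpha(s)+\TV\hat\beta(s)+\TV f(s)\,\d s.
\]
The total variation is the same in the variables $\xi$ and $z$. So
\eqref{eq:tv} follows from \eqref{eq:coef} and \eqref{eq:betahat}.

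\medskip
\noindent\textit{4. Distance.}
Now apply \eqref{eq:two} to $\chi$ and $\hat\chi$ on the same characteristic:
\[
\abs{\chi-\hat\chi}(t,\xi)\le C\abs{\arctan u_0'-\arctan g}(\xi)
+C\int_0^t|\beta-\hat\beta|\bigl(s,Z(s,\xi)\bigr)\,\d s.
\]
Multiply by $Z_\xi(t,\xi)$. On the right, bound this factor by \eqref{eq:jac},
using time $0$ in the first term and time $s$ in the second. Integration in
$\xi$ gives
\[
\int_\T\abs{\chi-\hat\chi}(t)\,\d z\le C\,D(u_0',g)
+C\int_0^t\!\int_\T|\beta-\hat\beta|\,(1+h^2)\,\d z\,\d s.
\]
By \eqref{eq:high}, $1+h^2$ is bounded by $C$ in $L^{5/4}((0,T)\times\T)$.
H\"older's inequality and \eqref{eq:betahat} give \eqref{eq:close}.
\end{proof}

\subsection{Compactness}
We work in the separable Banach space
\[
\cX=C([0,T]\times\T)\cap L^2(0,T;H^1(\T)).
\]

\begin{prop}[compactness]\label{prop:compact}
Let $u_j$ be $M$-bounded solutions with data $(n_j,\sigma_j,u_{0,j},w_j)$.
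Suppose that $\sigma_j\to\sigma$ in $W^{2,5}$, $u_{0,j}\to u_0$ in $H^1$, and
$w_j\to w$ uniformly. Then a subsequence of $u_j$ converges in $\cX$ to some
$u$. Along it, $h_j(t)\to\pd_zv(t)$ in $L^1(\T)$ for every $t$, where
$v(t,z)=u(t,\Phi(w(t),z))$.
\end{prop}

\begin{proof}
By \eqref{eq:coef}, each $v_j$ is bounded and $\frac12$-H\"older continuous in
$z$, and $|\dot Z_j|+|\dot U_j|\le C$. Since $v_j(t,Z_j)=U_j$, it follows that
$v_j$ is also $\frac12$-H\"older continuous in $t$, uniformly in $j$. Pass to a
subsequence along which $v_j\to v$ uniformly.

Fix $t$ and $\varepsilon>0$. The functional $D$ is continuous on
$L^2\times L^2$, by dominated convergence, and vanishes on the diagonal. Take
$g$ and $\varsigma$ to be sufficiently fine mollifications of $u_0'$ and
$\sigma''$. Then the right-hand side of \eqref{eq:close}, for $u_j$, is below
$\varepsilon$ for all large $j$. For these $j$, $\arctan h_j(t)$ lies within
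$\varepsilon$ of a fixed bounded subset of $BV(\T)$, and that set is precompact
in $L^1$ by Helly's theorem. Hence $\{\arctan h_j(t)\}_j$ is precompact in
$L^1$.

Every subsequence of $h_j(t)$ therefore has a further subsequence that
converges a.e.\ in $[-\infty,\infty]$. Being bounded in $L^2$, it converges in
$L^1$, and the limit can only be $\pd_zv(t)$. So $h_j(t)\to\pd_zv(t)$ in $L^1$
for every $t$. By dominated convergence, $h_j\to\pd_zv$ in
$L^1((0,T)\times\T)$. By \eqref{eq:high} and interpolation, the convergence
holds in $L^2((0,T)\times\T)$.

It remains to return to the variable $x$. Since $\sigma_j\to\sigma$ in $C^1$,
we have $\Phi_j\to\Phi$ and $J_j\to J$ locally uniformly. So $u_j$ converges
uniformly to $u(t,x)=v(t,\Phi(-w(t),x))$, and $\pd_xu_j\rightharpoonup\pd_xu$
in $L^2$. Also
\[
\iint\abs{\pd_xu_j}^2\d x\,\d t=\iint\alpha_jh_j^2\,\d z\,\d t
\longrightarrow\iint\alpha\abs{\pd_zv}^2\d z\,\d t
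=\iint\abs{\pd_xu}^2\d x\,\d t.
\]
Hence $\pd_xu_j\to\pd_xu$ strongly in $L^2$.
\end{proof}

\begin{lem}[tightness]\label{lem:tight}
The laws of $(u_0,W,u_n,M_n)$ are tight on the Polish space
$H^1(\T)\times C([0,T])\times\cX\times\R$.
\end{lem}

\begin{proof}
Let $\varepsilon>0$. By \eqref{eq:moment}, there are a compact set
$\mathcal K\subset H^1\times C([0,T])$ and a number $M$ such that, for every
$n$, the event
\[
\Omega_n=\{(u_0,W)\in\mathcal K,\ u_n\text{ is $M$-bounded}\}
\]
has probability at least $1-\varepsilon$. It suffices to show that
$\{u_n(\omega):n\ge1,\ \omega\in\Omega_n\}$ is precompact in $\cX$.

Take a sequence $u_{n_j}(\omega_j)$ in this set. After passing to a
subsequence, $(u_0,W)(\omega_j)$ converges, and $n_j$ is either constant or
tends to infinity. In both cases $\sigma_{n_j}$ converges in $W^{2,5}$ and
$\rho_{n_j}*u_0(\omega_j)$ converges in $H^1$. Apply Proposition
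\ref{prop:compact}.
\end{proof}

\section{Existence of martingale solutions}

\begin{lem}[convergence of stochastic integrals]\label{lem:int}
Let $W_n,W$ be Wiener processes on one probability space, each with its own
filtration. Let $G_n,G$ be progressively measurable for the respective
filtrations. If a.s.\ $W_n\to W$ uniformly and $G_n\to G$ in $L^2(0,T)$, then
$\int_0^tG_n\,\d W_n\to\int_0^tG\,\d W$ uniformly in $t$, in probability.
\end{lem}

\begin{proof}
Extend $G$ by zero to negative times, and put
$G^\delta(t)=\delta^{-1}\int_{t-\delta}^tG\,\d s$. Define $G_n^\delta$ in the
same way. For fixed $\delta$, integration by parts shows that
$\int_0^tG_n^\delta\,\d W_n\to\int_0^tG^\delta\,\d W$ uniformly, a.s. Moreover,
\[
\limsup_n\|G_n-G_n^\delta\|_{L^2}\le\|G-G^\delta\|_{L^2}\to0
\quad\text{as $\delta\to0$, a.s.}
\]
The integrals of $G_n-G_n^\delta$ and $G-G^\delta$ are therefore controlled by
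the standard inequality
\[
\prob\Bigl(\sup_{t\le T}\Bigl|\int_0^tH\,\d B\Bigr|>\varepsilon\Bigr)
\le\frac{\eta}{\varepsilon^2}+\prob\bigl(\norm{H}_{L^2(0,T)}^2>\eta\bigr),
\]
valid for any Wiener process $B$, progressively measurable $H$, and
$\varepsilon,\eta>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textit{1. Almost sure representations.}
By Lemma \ref{lem:tight} and the theorems of Prokhorov and Skorokhod, a
subsequence of $(u_0,W,u_n,M_n)$ has copies, on a new probability space, that
converge a.s. We denote the copies by $(u_0^n,W_n,u_n,M_n)$ and their limit by
$(u_0,W,u,M_\infty)$.

By Lemma \ref{lem:local}, the last two components of the original vector are a
Borel function of the first two. This relation passes to the copies. So $u_n$
is the solution with data $(n,\sigma_n,\rho_n*u_0^n,W_n)$, and Lemma
\ref{lem:energy} applies to it, for the filtration generated by $u_0^n$ and
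$W_n$.

For each $t$, the increments of $W_n$ after time $t$ are independent of
$(u_n,W_n)|_{[0,t]}$. Independence is preserved in the limit. So $W$ is a
Wiener process for the usual augmentation of the filtration generated by
$(u,W)$. This gives (a) and (b) of Definition \ref{def:sol}.

Since $\sup_nM_n<\infty$ a.s., we have $u_n(t)\rightharpoonup u(t)$ in $H^1$
for every $t$, and $\sup_t\norm{u(t)}_{H^1}\le M_\infty$. By Fatou's lemma,
$\Ex M_\infty^{p_0}<\infty$. As $u$ is adapted and continuous on
$[0,T]\times\T$, (c) follows. Finally, $u_n(0)=\rho_n*u_0^n\to u_0$ in $H^1$,
which gives (d).

\medskip
\noindent\textit{2. The equation.}
Almost surely, $u_n\to u$ uniformly and $q_n^2\to\abs{\pd_xu}^2$ in
$L^1((0,T)\times\T)$. In particular the $q_n^2$ are uniformly integrable. So
$\gamma_n\to0$ in $L^1$, by \eqref{eq:gamma} and \eqref{eq:coef}, and hence
$P_n\to P[u]$ in $L^1$.

Recall that $\sigma_n\to\sigma$ in $C^1$ and $\sigma_n''\to\sigma''$ boundedly
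a.e. Thus the $\d t$-integrals in \eqref{eq:weak} and \eqref{eq:I} converge
uniformly in $t$. The integrands of the $\d W$-integrals converge in
$L^1(0,T)$ and are bounded uniformly in $n$ and $t$, so they converge in
$L^2(0,T)$. By Lemma \ref{lem:int}, \eqref{eq:weak} holds for each smooth
$\varphi$, and along a subsequence $I_n\to I$ uniformly, a.s.

The last term of \eqref{eq:weak} is the pairing of $(\sigma\varphi)'$ with the
$L^2$-valued integral $\int_0^tu\,\d W$. A countable set of smooth $\varphi$,
dense in $C^2$, therefore gives (e) outside a single null set.

\medskip
\noindent\textit{3. Energy inequality and right-continuity.}
Put $E_n=\norm{u_n}_{H^1}^2$ and $E=\norm{u}_{H^1}^2$. We have $E_n\to E$ in
$L^1(0,T)$ a.s., and hence in measure on $\Omega\times[0,T]$. Along a further
subsequence, $E_n(s)\to E(s)$ for a.e.~$(\omega,s)$. By Step 1, this also holds
a.s.\ at $s=0$. For any such $(\omega,s)$ and every $t>s$, weak lower
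semicontinuity and Lemma \ref{lem:energy} give
\[
E(t)-I(t)\le\liminf_n\bigl(E_n(t)-I_n(t)\bigr)
\le\lim_n\bigl(E_n(s)-I_n(s)\bigr)=E(s)-I(s).
\]
This is \eqref{eq:energy}. Since $I$ is continuous, it implies
$\limsup_{t\downarrow s}E(t)\le E(s)$. Together with weak continuity, this
gives $u(t)\to u(s)$ in $H^1$ as $t\downarrow s$. Thus (f) holds, and so does
right-continuity at $s=0$.
\end{proof}

\section{A one-sided gradient bound}\label{sec:extra}

\begin{prop}[one-sided bound, right-continuity at all times]
The solution constructed above has the following properties a.s. There is a
finite random constant $C$ such that $\pd_xu(t)\le C/t$ a.e.\ on $\T$, for
every $t\in(0,T]$. The path $u$ is right-continuous in $H^1$ at every point of
$[0,T)$, and \eqref{eq:energy} holds for all $0\le s<t\le T$.
\end{prop}

\begin{proof}
Fix $\omega$ in the almost sure event of the preceding proof. The $u_n$ are
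$M$-bounded for some $M=M(\omega)$. By Proposition \ref{prop:compact}, along a
subsequence, $h_n(t)\to h(t):=\pd_zv(t)$ in $L^1$ for every $t$. Where
$h_n\ge0$, \eqref{eq:slope} gives $\dot h_n\le-h_n^2/C+C$. By comparison,
$h_n\le C/t$ with a larger constant. Hence $\pd_xu=\alpha h\le C/t$.

For $0<R\le n$, take $S_R(h)=h^2-\min(h+R,0)^2$ in \eqref{eq:S}. The quantity
$hS_R-\theta S_R'$ vanishes for $h\ge-R$, and is at most $-Rh(h+R)\le0$ for
$h<-R$. Also $\abs{S_R-hS_R'}\le h^2$ and $\abs{S_R'}\le2\abs{h}$. Therefore
\[
\int_\T S_R(h_n(t))\,\d z\le\int_\T S_R(h_n(s))\,\d z+C(t-s),\qquad s<t.
\]
For $s>0$, the function $S_R$ is Lipschitz on $(-\infty,C/s]$, so we may let
$n\to\infty$. Letting $R\to\infty$ afterwards gives
$\norm{h(t)}_{L^2}^2\le\norm{h(s)}_{L^2}^2+C(t-s)$.

As $h$ is weakly continuous in $L^2$, it is strongly right-continuous at every
$s>0$. So is $E=\int_\T\alpha^{-1}v^2+\alpha h^2\,\d z$, and hence so is $u$ in
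$H^1$. The case $s=0$ was treated above. Finally, \eqref{eq:energy} extends to
every $s$ by approximating $s$ from the right.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABD}
S.~Albeverio, Z.~Brze\'zniak and A.~Daletskii,
Stochastic Camassa--Holm equation with convection type noise,
\emph{J. Differential Equations} 276 (2021), 404--432.

\bibitem{BC}
A.~Bressan and A.~Constantin,
Global dissipative solutions of the Camassa--Holm equation,
\emph{Anal. Appl.} 5 (2007), 1--27.

\bibitem{CH}
R.~Camassa and D.~D.~Holm,
An integrable shallow water equation with peaked solitons,
\emph{Phys. Rev. Lett.} 71 (1993), 1661--1664.

\bibitem{CrH}
D.~Crisan and D.~D.~Holm,
Wave breaking for the stochastic Camassa--Holm equation,
\emph{Phys. D} 376--377 (2018), 138--143.

\bibitem{DGT}
A.~Debussche, N.~Glatt-Holtz and R.~Temam,
Local martingale and pathwise solutions for an abstract fluids model,
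\emph{Phys. D} 240 (2011), 1123--1144.

\bibitem{Doss}
H.~Doss,
Liens entre \'equations diff\'erentielles stochastiques et ordinaires,
\emph{Ann. Inst. H. Poincar\'e Sect. B} 13 (1977), 99--125.

\bibitem{GHKP}
L.~Galimberti, H.~Holden, K.~H.~Karlsen and P.~H.~C.~Pang,
Global existence of dissipative solutions to the Camassa--Holm equation with
transport noise,
\emph{J. Differential Equations} 387 (2024), 1--103; arXiv:2211.07046.

\bibitem{Gue}
B.~Guelmame,
On a Hamiltonian regularization of scalar conservation laws,
arXiv:2403.02218.

\bibitem{GV}
B.~Guelmame and J.~Vovelle,
Global dissipative martingale solutions to the variational wave equation with
stochastic forcing, arXiv:2403.03034.

\bibitem{HKP}
H.~Holden, K.~H.~Karlsen and P.~H.~C.~Pang,
Global well-posedness of the viscous Camassa--Holm equation with gradient noise,
\emph{Discrete Contin. Dyn. Syst.} 43 (2023), 568--618.

\bibitem{HR}
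H.~Holden and X.~Raynaud,
Dissipative solutions for the Camassa--Holm equation,
\emph{Discrete Contin. Dyn. Syst.} 24 (2009), 1047--1112.

\bibitem{LYZ}
W.~Luo, Z.~Yin and P.~Zheng,
Global existence of weak martingale solutions to the Camassa--Holm equation
with linear multiplicative noise, arXiv:2607.01645.

\bibitem{Mis}
G.~Misio{\l}ek,
Classical solutions of the periodic Camassa--Holm equation,
\emph{Geom. Funct. Anal.} 12 (2002), 1080--1104.

\bibitem{Sus}
H.~J.~Sussmann,
On the gap between deterministic and stochastic ordinary differential equations,
\emph{Ann. Probab.} 6 (1978), 19--41.

\bibitem{XZ}
Z.~Xin and P.~Zhang,
On the weak solutions to a shallow water equation,
\emph{Comm. Pure Appl. Math.} 53 (2000), 1411--1433.

\bibitem{ZZ}
P.~Zhang and Y.~Zheng,
Weak solutions to a nonlinear variational wave equation,
\emph{Arch. Ration. Mech. Anal.} 166 (2003), 303--319.

\end{thebibliography}

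\end{document}
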